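\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Y}{\mathscr Y}
\newcommand{\M}{\mathscr M}
\newcommand{\X}{\mathscr X}
\newcommand{\cO}{\mathscr O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
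\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{The Brauer group of $\Y_0(N)$ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Y_0(N)$ be the moduli stack over $\Z$ of elliptic curves with a cyclic subgroup of order $N$. For every $N$, we show that $\Br(\Y_0(N))$ is an extension of an explicit elementary abelian $2$-group by the Brauer group of the regular locus of the coarse space. The latter group contains the Tate--Shafarevich group of $J_0(N)$ with finite index, and equals it when $N$ is squarefree. In particular $\Br(\Y_0(2))=0$, and $\Br(\Y_0(p))\cong\Sha(J_0(p))$ for every prime $p$. We also treat all levels over $\Q$, and level $2$ over perfect fields of characteristic $2$.
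\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of Brauer groups of modular stacks began with the theorem of Antieau and Meier \cite{AM} that $\Br(\M_{1,1})=0$ over $\Z$. Over fields, their work on $\M_{1,1}$ was completed by Shin \cite{Shin} and by Di Lorenzo and Pirisi \cite{DLP}. Achenjang, Bhamidipati, Jha, Ji and Lopez \cite[Theorem 1.1]{ABJJL} then computed the Brauer group of $\Y_0(2)$ over $\Z[1/2]$, over $\Q$, and over perfect fields of characteristic not $2$. For example,
\[
\Br(\Y_0(2)_{\Z[1/2]})\cong\Q_2/\Z_2\oplus(\Z/2)^{4}\oplus\Z/4.
\]
Achenjang \cite[Theorem B]{Ach} extended their theorem to all regular noetherian $\Z[1/2]$-schemes. Over algebraically closed fields there are also results on general tame stacky curves \cite{Ach,Bis}. To our knowledge, there has been no computation for $\Y_0(2)$ at the prime $2$, nor for the stacks $\Y_0(N)$ with $N>2$ over an arithmetic base.

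Here we allow any level and invert no primes. Throughout, $\Y_0(N)$ is the Katz--Mazur stack \emph{over $\Z$}. We write $Y_0(N)$ for its coarse space and $Y_0(N)^{\reg}$ for the regular locus, which omits only finitely many closed points. An \emph{elliptic point} is a closed point $P$ of $Y_0(N)_\Q$ whose geometric automorphism group has order $2n_P$ with $n_P\in\{2,3\}$.

Call a positive integer \emph{small} if it is a power of an odd prime, a product of two odd primes, a divisor of $8p$ for an odd prime $p$, or a divisor of $64$. Let $\tau(N)$ be the number of divisors of $N$, and put
\[
t(N)=\#\{d\mid N : d\text{ is not small}\}.
\]

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For every $N\ge1$ there is an exact sequence
\[
0\to\Br(Y_0(N)^{\reg})\to\Br(\Y_0(N))\to(\Z/2)^{t(N)}\to0,
\]
in which $(\Z/2)^{t(N)}$ is the image of $\Br(\Y_0(N))$ in $\Br(\Y_0(N)_{\overline\Q})$.

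\noindent See Theorem \ref{thm:V}.

\item The group $\Sha(J_0(N)/\Q)$ is naturally a subgroup of finite index in $\Br(Y_0(N)^{\reg})$. The two groups are equal if $N$ is squarefree. They are not equal for $N=23^2$.

\noindent See Propositions \ref{prop:finite}, \ref{prop:sqfree} and \ref{prop:529}.

\item Let $N\ge3$, and let $R$ be a ring with $\Z[1/N]\subset R\subset\Q$. There are exact sequences
\begin{gather*}
0\to B_R\to\Br(\Y_0(N)_R)\to R^\times/2\oplus(\Z/2)^{\tau(N)-1}\to0,\\
0\to\Br(Y_0(N)_R)\to B_R\to\bigoplus_{P\text{ elliptic}}H^1(\kappa(P),\Z/n_P).
\end{gather*}
The last arrow is surjective when $R=\Q$.

\noindent See Section \ref{sec:loc}.

\item Let $k$ be a perfect field of characteristic $2$, and let $A_k$ be the $2$-primary part of $\Br(\M_{1,1,k})/\Br(k)$. Then
\[
\Br(\Y_0(2)_k)\cong\Br(k)\oplus H^1(k,\Z/3)\oplus A_k\oplus A_k.
\]
In particular, $\Br(\Y_0(2)_k)\cong(\Z/2)^2$ if $k$ is algebraically closed.

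\noindent See Section \ref{sec:char2}.
\end{enumerate}
\end{theorem}

The group $A_k$ is a known extension of $\Z/2$ by $H^1(k,\Z/4)$; see \cite{Shin,DLP}. Most of the paper concerns parts (1) and (2), which have the following consequence.

\begin{corollary}
If $N$ is squarefree with $m$ prime factors, there is an exact sequence
\[
0\to\Sha(J_0(N)/\Q)\to\Br(\Y_0(N))\to(\Z/2)^{2^m-1-m-\binom m2}\to0.
\]
Thus $\Br(\Y_0(N))\cong\Sha(J_0(N)/\Q)$ when $m\le2$, and $\Br(\Y_0(2))=0$.
\end{corollary}

So no nonzero class found in \cite{ABJJL} over $\Z[1/2]$ extends across the prime $2$. For $N=1$ we obtain a new proof of the theorem of Antieau and Meier. The first levels at which an integral class survives over $\overline\Q$ are $18$, $30$ and $36$.

\begin{remark}
Finiteness of $\Sha$ is never assumed. We do not compute the index in (2) when $N$ is not squarefree, and we do not decide whether the sequence in (1) splits.
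\end{remark}

\begin{remark}
To bound from above the right-hand terms of (1) and of the first sequence in (3), we use the generalized Ogg conjecture, recently proved by Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} (Theorem \ref{thm:ogg} below). Nothing else depends on it. For prime $N$ it is Mazur's theorem \cite{Maz}.
\end{remark}

We compare the stack with its coarse space through the Leray spectral sequence, following Meier \cite{Mei} and Achenjang \cite{Ach}. We do so only in characteristic $0$. This attaches to a Brauer class $\alpha$ a square class $\chi_\alpha$ of modular functions, which records how $\alpha$ changes under quadratic twists.

To decide which classes are integral, \cite{AM} and \cite{ABJJL} evaluate them on individual $p$-adic curves with good reduction. We evaluate them instead on a curve with complex multiplication over a number field. Such a curve has a twist with good reduction at each place, and global reciprocity combines the resulting local conditions into a single norm condition. This avoids cohomology computations at the wild points. The steps are as follows.
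\begin{itemize}
\item Prove the norm condition and a positivity condition at real points, and find the kernel of $\chi$ (Section \ref{sec:tests}).
\item Bound the image of $\chi$ using Heegner points and genus theory (Section \ref{sec:upper}).
\item Attain the bound with cyclic algebras built from eta quotients (Section \ref{sec:lower}).
\item Compare the kernel of $\chi$ with $\Sha$ (Section \ref{sec:sha}).
\item Treat the other bases (Section \ref{sec:other}).
\end{itemize}

\section{The Brauer group}

For a Deligne--Mumford stack $\X$ we put $\Br(\X)=H^2(\X,\G_m)_{\mathrm{tors}}$. The stacks in Theorem \ref{main} have finite flat covers by affine schemes, obtained by adding a Drinfeld level $12$ structure. For them this group therefore agrees with the Azumaya Brauer group, by Gabber's theorem and \cite[Corollary 2.6]{Shin}.

Given $\psi\in H^1(\X,\frac1n\Z/\Z)$ and a unit $f$, we write $(\psi,f)\in\Br(\X)$ for the class of the cyclic algebra. This does not require $n$ to be invertible.

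\begin{fact}\label{fact:purity}
Let $\X$ be regular, integral and noetherian, of dimension at most $2$. Restriction of Brauer classes to a dense open substack is injective \cite[Proposition 2.5]{AM}. A class on such a substack extends to $\X$ if it extends near every point of codimension $1$. Indeed, the local extensions glue by Mayer--Vietoris. At a point of codimension $2$, the local cohomology sheaves of $\G_m$ vanish in degrees at most $3$, by purity \cite[\S6]{Gr}.

Moreover, let $O$ be a discrete valuation ring. A Brauer class of its fraction field which dies over the completion lies in $\Br(O)$, because maximal orders commute with completion.
\end{fact}

\begin{fact}[{\cite[Section 3]{AM}}]\label{fact:BC}
Let $O$ be a field or a discrete valuation ring, and let $\xi$ be the universal torsor on $B(\Z/n)_O$. Every Brauer class on $B(\Z/n)_O$ is uniquely of the form $\beta+(\xi,a)$, with $\beta\in\Br(O)$ and $a\in O^\times/n$. For $n=2$, the element $a$ is the image of the class under the Leray edge map to $H^1(O,\mu_2)$.
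\end{fact}

The next lemma controls what happens at the cusps.

\begin{lemma}\label{lem:tate}
Let $L$ be a number field and $\gamma\in\Br(\cO_L\lau t)$. The residue $\rho\in H^1(L,\Q/\Z)$ of $\gamma$ along $t=0$ is unramified at all finite places. If $L=\Q$, then $\gamma$ vanishes in $\Br(\Q\lau t)$.
\end{lemma}

\begin{proof}
Over $L\lau t$ we have $\gamma=\gamma_0+(\rho,t)$ with $\gamma_0\in\Br(L)$. Fix a finite place $v$ and $u\in\cO_v^\times$, and let $\sigma$ be the automorphism $t\mapsto ut$ of $\cO_v\lau t$. Over $L_v\lau t$ the class $\sigma^*\gamma-\gamma$ equals $(\rho,u)$, so it has no residue along $t=0$. By purity it lies in $\Br(\cO_v[[t]])=0$. Thus $(\rho,u)=0$ in $\Br(L_v)$ for every unit $u$, and $\rho$ is unramified at $v$.

If $L=\Q$, this forces $\rho=0$. Then $\gamma$ extends to $\Z[[t]]$, and so $\gamma_0\in\Br(\Z)=0$.
\end{proof}

\section{Setup}

\subsection{The stack and its coarse space}\label{sec:stack}
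Write $\Y=\Y_0(N)$ and $Y=Y_0(N)$. Let $X=X_0(N)$ be the compactified coarse space over $\Z$, let $F=F_N$ be its function field, and let $J=J_0(N)$. For a point $(E,C)$ of $\Y$ and $d\mid N$, let $C_d\subset C$ be the standard cyclic subgroup of order $d$. We use the following facts from \cite{KM} and \cite{DR}.

\begin{itemize}
\item The stack $\Y$ is regular. It is finite flat over $\M_{1,1}$, and \'etale over it away from $N$. The scheme $X$ is normal and projective, and it is smooth over $\Z[1/N]$ and along the cusp $\infty$.
\item Passing to the dual isogeny gives an automorphism $w_N$ of $\Y$. For $dM\mid N$ there is a finite flat degeneracy map $\Y_0(N)\to\Y_0(M)$ inducing $f(z)\mapsto f(dz)$.
\item Suppose that $p^e\,\|\,N$. The fiber of $Y$ at $p$ has irreducible components $Z_0,\dots,Z_e$, which meet only at supersingular points. The multiplicity of $Z_a$ is $\varphi(p^{\min(a,e-a)})$. At its ordinary points the connected part of $C$ is $C_{p^a}$. The valuation along $Z_e$ is the $p$-adic Gauss valuation of the $q$-expansion at $\infty$.
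\end{itemize}

Let $Y^\circ\subset Y^{\reg}$ be the locus where $j(j-1728)$ is invertible. It contains the generic point of every vertical divisor. Over $Y^\circ$ the stack $\Y$ is $B(\Z/2)$, neutralized by the curve
\begin{equation}\label{eq:Ej}
y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728};
\end{equation}
compare \cite[Lemma 3.2]{Shin}. This curve has $c_6=-c_4$. So in characteristic $0$, the universal torsor $\xi$ assigns to an elliptic curve the square class of $-c_6/c_4$.

At each cusp, the Tate curve gives a map $\Spec\cO_L\lau t\to Y^\circ$ for which $t$ is a uniformizer at the cusp, with $L=\Q(\zeta_N)$. One can take $L=\Q$ at the cusps $\infty$ and $0$, and at every cusp if $N$ is squarefree. The residue fields of the cusps are cyclotomic fields, so all real cusps are rational.

An elliptic point $P$ is represented by a pair $(E,E[\mathfrak n])$ over $K=\Q(\zeta_{2n_P})$, where $E$ has complex multiplication by $\cO_K$ and $\cO_K/\mathfrak n\cong\Z/N$. If $N\ge4$, then $\mathfrak n\ne\bar{\mathfrak n}$ and $\kappa(P)=K$. If $N\le3$, there is at most one elliptic point with a given $n_P$, and it is rational.

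\subsection{Eta quotients}
Let $\Lambda$ be the polynomial ring over $\Z$ with one variable $x_p$ for each prime $p$. Its monomials are $[d]=\prod_p x_p^{v_p(d)}$ for $d\ge1$. For $r=\sum r_d[d]\in\Lambda$ put
\[
\eta^r=\prod_d\eta(dz)^{r_d},\qquad \partial_pr=\sum_d r_dv_p(d).
\]
Suppose that $r$ is supported on the divisors of $N$. Ligozat's criterion \cite[Proposition 3.2.1]{Lig} says that $\eta^r\in F_N$ if and only if $\sum r_d=0$, every $\partial_pr$ is even, and the numbers
\[
\ord_\infty\eta^r=\frac1{24}\sum dr_d,\qquad\ord_0\eta^r=\frac1{24}\sum\frac Ndr_d
\]
are integers. Every unit on $Y_\Q$ is $c\eta^r$ for such an $r$ and some $c\in\Q^\times$; see \cite{RW}.

\begin{lemma}\label{lem:val}
If $\eta^r\in F_N$ and $p^e\,\|\,N$, then
\[
v_{Z_a}(\eta^r)=-\tfrac12\,\varphi(p^{\min(a,e-a)})\sum_dr_d\max(0,v_p(d)-a).
\]
\end{lemma}

\begin{proof}
Let $\phi\colon E/C_d\to E$ be dual to the quotient map. The Tate curve shows that $\Delta(dz)/\Delta(z)=\Delta(E/C_d,\phi^*\omega)/\Delta(E,\omega)$. At the generic point of $Z_a$, the connected part of $\ker\phi$ is a form of $\mu_{p^b}$, where $b=\max(0,v_p(d)-a)$. Hence $\phi^*\omega$ is $p^b$ times a generator, and $\Delta(dz)/\Delta(z)$ is $p^{-12b}$ times a unit. Apply this to $\eta^{24r}$.
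\end{proof}

\begin{theorem}[{\cite{Maz} for prime $N$, \cite{NNWZZ} in general}]\label{thm:ogg}
Every torsion point of $J_0(N)(\Q)$ is the class of a Galois-stable divisor of degree $0$ supported on the cusps.
\end{theorem}

Together with the Manin--Drinfeld theorem, this gives $\Pic(Y_\Q)\cong J(\Q)/J(\Q)_{\mathrm{tors}}$. That group is torsion-free, so
\begin{equation}\label{eq:H1}
H^1(Y_\Q,\Z/2)=\cO(Y_\Q)^\times/2.
\end{equation}

\subsection{The invariants $\chi$ and $\theta$}
The following is a special case of the method of \cite{Mei,Ach}. Elliptic points of $Y_k$ are defined as over $\Q$.

\begin{proposition}\label{prop:leray}
Let $k$ be a field of characteristic $0$. Let $I_k$ be the group of tuples $(\chi,(\theta_P))$, where $\chi\in H^1(Y_k,\Z/2)$ and, for each elliptic point $P$ of $Y_k$, the class $\theta_P\in H^1(\kappa(P),\Z/2n_P)$ lifts $\chi(P)$. There is an exact sequence
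\[
0\to\Br(Y_k)\to\Br(\Y_k)\to I_k\to H^3(Y_k,\G_m).
\]
The same holds over any dense open subset of $Y_k$.
\end{proposition}

\begin{proof}
Let $c$ be the coarse space map. Over a strict henselization of $Y_k$, the stack is $[\Spec A/\mu_w]$ with $A$ strictly henselian and $w\in\{2,4,6\}$. The principal units of $A$ are uniquely divisible. So $R^2c_*\G_m=0$, and $R^1c_*\G_m$ has stalk $\Z/w$, generated by the Hodge bundle. It follows that $R^1c_*\G_m$ is the kernel of the difference map
\[
\Z/2\oplus\bigoplus_Pi_{P*}\Z/2n_P\to\bigoplus_Pi_{P*}\Z/2.
\]
This map is onto on stalks and on global sections, so $H^1(Y_k,R^1c_*\G_m)=I_k$. Now apply the Leray spectral sequence. The first map is injective because \eqref{eq:Ej} is a generic section of $c$.
\end{proof}

We denote the image of $\alpha$ in $I_k$ by $(\chi_\alpha,(\theta_{\alpha,P}))$. In particular, $\chi$ identifies $\Br(\Y_{\overline\Q})$ with $H^1(Y_{\overline\Q},\Z/2)$. For $\alpha\in\Br(\Y_\Q)$ we regard $\chi_\alpha$ as an element of $F^\times/2$, and we let $\beta_\alpha$ be the pullback of $\alpha$ along the section \eqref{eq:Ej}. By Fact \ref{fact:BC}, we have generically
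\begin{equation}\label{eq:generic}
\alpha=\beta_\alpha+(\xi,\chi_\alpha).
\end{equation}

\begin{lemma}\label{lem:extend}
Let $R\subset\Q$ be a subring. A class $\alpha\in\Br(\Y_\Q)$ lies in $\Br(\Y_R)$ if and only if, for every vertical prime divisor $Z$ of $Y_R$, the class $\beta_\alpha$ lies in $\Br(\cO_{Y,Z})$ and $v_Z(\chi_\alpha)$ is even.
\end{lemma}

\begin{proof}
Combine Fact \ref{fact:purity} with Fact \ref{fact:BC} for $O=\cO_{Y,Z}$.
\end{proof}

A degeneracy map $\pi\colon\Y_0(N)\to\Y_0(M)$ induces a pullback on Brauer groups. It also induces a corestriction $\pi_*$, through the norm $\pi_*\G_m\to\G_m$. Over the generic point, $\pi$ is a base change of $\Spec F_N\to\Spec F_M$. So \eqref{eq:generic} and the projection formula give
\begin{equation}\label{eq:funct}
\chi_{\pi^*\alpha}=\pi^*\chi_\alpha,\qquad\chi_{\pi_*\alpha}=\Nm_{F_N/F_M}\chi_\alpha.
\end{equation}
Likewise $\chi$ commutes with $w_N$.

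\section{Real points, CM points, and the kernel of $\chi$}\label{sec:tests}

\begin{proposition}\label{prop:real}
Let $\alpha\in\Br(\Y)$, and suppose that $\chi_\alpha$ is represented by a unit $f=c\eta^r$. Then $c$ is a square.
\end{proposition}

\begin{proof}
For each prime $p$, the number $v_p(c)=v_{Z_e}(f)$ is even by Lemma \ref{lem:extend}. It remains to show that $c>0$.

The class $\beta_\alpha$ lies in $\Br(Y^\circ)$. By Lemma \ref{lem:tate} it is unramified at the cusps $\infty$ and $0$, with value zero there. So it vanishes at all real points close to these cusps.

For $s>0$, let $y_s\in\Y(\R)$ be the point $(\mathbb C^\times/q^\Z,\mu_N)$ with $q=e^{-2\pi s}$. These points form a continuous family, so $\alpha(y_s)\in\Br(\R)$ does not depend on $s$. At $y_s$ we have $-c_6/c_4=E_6(is)/E_4(is)$, which is positive for $s>1$ and negative for $s<1$. By \eqref{eq:generic}, $\alpha(y_s)$ is zero for large $s$, and it is the quaternion class $(-1,f(is))$ for small $s$. Hence $f(is)>0$ for small $s$, and so $c>0$.
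\end{proof}

\begin{proposition}\label{prop:CM}
Let $K$ be an imaginary quadratic field with $w$ roots of unity, and let $H/K$ be a finite extension. Let $y=(E,C)\in\Y(H)$, where $E$ has complex multiplication by $\cO_K$ and $C$ is an $\cO_K$-submodule. Given $\alpha\in\Br(\Y)$, write its pullback to $B\Aut(y)\cong B(\Z/w)_H$ as $\alpha(y)+(\xi,a)$, with $a\in H^\times$. Then $\Nm_{H/K}(a)$ is a $w$-th power in $K$.
\end{proposition}

\begin{proof}
By \cite[Theorems 6, 10 and 11]{ST}, there is a homomorphism $\epsilon$ from the id\`eles of $H$ to $K^\times$ with open kernel and with the following two properties. On $H^\times$ it equals $\Nm_{H/K}$. For each finite place $v$, it maps $\cO_v^\times$ into $\cO_K^\times$, and this map gives the action of inertia on the Tate modules of $E$ prime to $v$.

Fix an injection $\iota\colon\cO_K^\times\to\Q/\Z$. By local class field theory, the twists $y^\nu$ of $y$ over $H_v$ correspond to characters $\nu\colon H_v^\times\to\cO_K^\times$. We normalize this correspondence so that twisting multiplies the Galois action by $\nu^{-1}$. After replacing $a$ by a power prime to $w$, independent of $v$, we have
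\[
\inv_v\alpha(y^\nu)=\inv_v\alpha(y)+\iota(\nu(a)).
\]

Let $\nu$ be any extension of $\epsilon|_{\cO_v^\times}$. Then $E^\nu$ has good reduction. Since $\Y$ is finite over $\M_{1,1}$, the point $y^\nu$ extends to $\cO_v$, and so $\alpha(y^\nu)\in\Br(\cO_v)=0$. Thus $\nu(a)$ does not depend on the choice of extension, which means that $w\mid v(a)$.

We may therefore write the id\`ele $a$ as $b^wu$, where $u$ is a unit at all finite places and is $1$ at the infinite places, which are complex. Then $\inv_v\alpha(y)=-\iota(\epsilon(u_v))$ for every $v$. The invariants of $\alpha(y)\in\Br(H)$ add up to zero, so $\epsilon(u)=1$. Hence $\Nm_{H/K}(a)=\epsilon(a)=\epsilon(b)^w$.
\end{proof}

\begin{proposition}\label{prop:kernel}
The kernel of $\chi$ on $\Br(\Y)$ is $\Br(Y^{\reg})$. This is also the kernel of $\Br(\Y)\to\Br(\Y_{\overline\Q})$.
\end{proposition}

\begin{proof}
If $\alpha\in\Br(\Y)$ dies over $\overline\Q$, then $\chi_\alpha$ is represented by a constant, and it is trivial by Proposition \ref{prop:real}. So the two kernels agree. They contain $\Br(Y^{\reg})$ by Lemma \ref{lem:extend}.

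Conversely, suppose that $\chi_\alpha$ is trivial. Let $P$ be an elliptic point and $K=\Q(\zeta_{2n_P})$. Proposition \ref{prop:CM} with $H=K$ shows that $\alpha$ is constant on the residual gerbe over $K$. In other words, $\theta_{\alpha,P}$ dies over $K$. If $N\ge4$, this says that $\theta_{\alpha,P}=0$. If $N\le3$ and $n_P=3$, then $\theta_{\alpha,P}$ is killed by both $3$ and $[K:\Q]=2$, so it vanishes again.

There remains the case where $N\le2$ and $P$ is the unique point with $n_P=2$. By Proposition \ref{prop:leray} and Lemma \ref{lem:tate}, the class $\beta_\alpha$ extends to $X_\Q\setminus\{P\}\cong\mathbb A^1_\Q$ and vanishes at $\infty$. So $\beta_\alpha=0$, and then $\alpha=0$.

In every case $\alpha$ is the pullback of $\beta_\alpha\in\Br(Y_\Q)$. This class lies in $\Br(Y^{\reg})$ by Lemma \ref{lem:extend} and purity.
\end{proof}

\section{An upper bound for the image of $\chi$}\label{sec:upper}

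Put $V_N=\{\chi_\alpha:\alpha\in\Br(\Y_0(N))\}\subset F_N^\times/2$. By \eqref{eq:funct}, this group is stable under $w_N$ and under the multiplicative Hecke operators $T_p$. Here $T_pf=\prod_{b=0}^{p-1}f((z+b)/p)$ if $p\mid N$, and there is an extra factor $f(pz)$ if $p\nmid N$. For $p\mid N$, the effect of $T_p$ on the exponents of an eta quotient is
\begin{equation}\label{eq:Up}
T_p[d]=(p+1)[d]-[pd]\ \text{ if }p\nmid d,\qquad T_p[d]=p\,[d/p]\ \text{ if }p\mid d.
\end{equation}
We write $\bar r$ for the image of $r$ in $\Lambda/2$. Put $u_p=1+x_p\in\Lambda/2$, and let $\fm\subset\Lambda/2$ be the ideal generated by all the $u_p$.

\begin{lemma}\label{lem:first}
Every element of $V_N$ is represented by some $\eta^r\in F_N$, and then $4\mid\partial_pr$ for all $p$. The orders of $\eta^r$ at $\infty$ and $0$ are even. The rule $\eta^r\mapsto\bar r$ defines an injection $V_N\to\Lambda/2$.
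\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:H1} and Proposition \ref{prop:real}. The number $v_{Z_0}(\eta^r)=-\partial_pr/2$ is even by Lemma \ref{lem:extend}. The leading coefficient of $T_2\eta^r$ is $(-1)^{\ord_\infty\eta^r}$, so $\ord_\infty\eta^r$ is even by Proposition \ref{prop:real}. Applying $w_N$ gives the same at $0$.

A square root of $\eta^r$ in $F_N$ would be a unit, and so $r$ would be even. Hence the map is well defined. Conversely, if $r$ is even, we have just shown that $r/2$ satisfies Ligozat's criterion.
\end{proof}

From now on we view $V_N$ as a subspace of $\Lambda/2$. We will use the classical congruences $\eta^{p-x_p}\equiv1\pmod p$ and $1/j\equiv\Delta\equiv\sum_{n\ge1\text{ odd}}q^{n^2}\pmod2$. Since $\eta^{2-x_2}=\sum_{n\in\Z}(-1)^nq^{n^2}$, the second one gives
\begin{equation}\label{eq:mod4}
\eta^{(2-x_2)x_2^i(1-x_2^2)}\equiv1+2j^{-2^i}\pmod4\qquad(i\ge0).
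\end{equation}

\begin{proposition}\label{prop:heegner}
We have $V_N\subset\fm^3$.
\end{proposition}

\begin{proof}
Let $\eta^r$ represent an element of $V_N$. We are free to replace $N$ by a multiple.

\emph{Step 1: decomposing $r$.} Multiplying by an even power of $\Delta(z)/\Delta(2z)$, we may assume that $\ord_\infty\eta^r=0$. Then $r$ lies in both of the ideals $I=(1-x_p)_p$ and $I'=(p-x_p)_p$ of $\Lambda$. These ideals are comaximal, so $r=\sum_p(p-x_p)t_p$ with $t_p\in I$.

For every prime $\ell$, the number $\partial_\ell r=\sum_p(p-1)\partial_\ell t_p$ is even. So every $\partial_\ell t_2$ is even, and $t_2\in2I+I^2$. For odd $p$ we have $1-x_p\equiv p-x_p\pmod2$, and therefore
\[
2I+I^2\subset2I+\sum_{p\text{ odd}}(p-x_p)I+(1-x_2^2)\Z[x_2].
\]
Thus $r$ is an integral combination of elements $s$ of the following three types, where $t\in I$:
\[
\text{(a) }(p-x_p)t\text{ with $p$ odd},\qquad\text{(b) }2(2-x_2)t,\qquad\text{(c) }(2-x_2)x_2^i(1-x_2^2).
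\]
Enlarge $N$ so that it is even and each of the finitely many $\eta^s$ that occur lies in $F_N$.

Each $\bar s$ lies in $\fm^2$. Its class in $\fm^2/\fm^3$ is a quadratic form $Q_s$ in the variables $u_p$. In the three cases this form is
\[
u_p\sum_\ell(\partial_\ell t)u_\ell,\qquad0,\qquad u_2^2.
\]
A quadratic form over $\F_2$ that vanishes at every $\F_2$-point is zero. So it suffices to fix $\kappa=(\kappa_p)_{p\mid N}$ with $\kappa_p\in\{0,1\}$, and to prove that $Q_r(\kappa)=0$.

\emph{Step 2: a Heegner point.} By Dirichlet's theorem, there are primes $\ell_1\equiv1$ and $\ell_2\equiv3\pmod4$ with Kronecker symbols
\[
\Big(\frac{\ell_1}p\Big)=\Big(\frac{-\ell_2}p\Big)=(-1)^{\kappa_p}\ \text{ for all }p\mid N,\qquad\Big(\frac{-\ell_2}{\ell_1}\Big)=-1.
\]
Let $K=\Q(\sqrt{-\ell_1\ell_2})$, with Hilbert class field $H$ and class number $h$. Each $p\mid N$ splits in $K$ as $\fp\bar\fp$. By genus theory, the $2$-part of the class group is cyclic. The genus character takes the value $(-1)^{\kappa_p}$ at $\bar\fp$, and the value $-1$ at the prime $\mathfrak l$ above $\ell_1$. Since $\mathfrak l^2=(\ell_1)$, it follows that $h\equiv2\pmod4$ and that $\bar\fp^{h/2}$ is equivalent to $\mathfrak l^{\kappa_p}$. So $\bar\fp^h$ has a generator
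\begin{equation}\label{eq:varpi}
\varpi_p\in\ell_1^{\kappa_p}K^{\times2}.
\end{equation}

Let $E/H$ have complex multiplication by $\cO_K$, normalized to act on the Lie algebra through $K\subset H$. Put $y=(E,E[\prod\fp^{v_p(N)}])$. This gives a point of $Y(\cO_H)$. It reduces to an ordinary point of $Z_e$ at the primes above $\fp$, and to an ordinary point of $Z_0$ at the primes above $\bar\fp$. By Lemma \ref{lem:val}, for any $\eta^s\in F_N$ the value $\eta^s(y)$ generates the ideal $\prod_p\bar\fp^{-\partial_ps/2}\cO_H$. Hence
\[
\sigma(s)=\Nm_{H/K}(\eta^s(y))\prod_{p\mid N}\varpi_p^{\partial_ps/2}
\]
defines a homomorphism with values in $\cO_K^\times=\{\pm1\}$. By Proposition \ref{prop:CM} and Lemma \ref{lem:first}, $\sigma(r)$ is a square in $K$. So $\sigma(r)=1$, and it is enough to prove that $\sigma(s)=(-1)^{Q_s(\kappa)}$ for $s$ of each type.

\emph{Step 3: computing the signs.} The congruences of $q$-expansions recalled above hold along $Z_e$. Since $Y$ is normal, they hold in the local rings at the ordinary points of $Z_e$. They therefore hold for the values at $y$, modulo the corresponding power of $\fp$.

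For type (a), we have $\eta^s(y)\equiv1\pmod\fp$. By \eqref{eq:varpi} and Euler's criterion,
\[
\sigma(s)\equiv\prod_\ell\varpi_\ell^{(p-1)\partial_\ell t/2}\equiv(-1)^{\kappa_p\sum_\ell\kappa_\ell\partial_\ell t}\pmod\fp,
\]
as required.

For the other two types, let $\fp$ lie above $2$. By \eqref{eq:varpi}, every $\varpi_\ell$ is $1$ modulo $4$ in $K_\fp=\Q_2$. So $\sigma(s)\equiv\Nm_{H/K}\eta^s(y)\pmod{\fp^2}$. For type (b) we have $\eta^s\equiv1\pmod4$, and so $\sigma(s)=1$. For type (c), the congruence \eqref{eq:mod4} gives
\[
\sigma(s)=\prod_{\mathfrak P\mid\fp}(-1)^{\Tr(1/j(E)\bmod\mathfrak P)},
\]
where the traces are taken from the residue fields of $H$ down to $\F_2$.

We now use a well-known interpretation of this trace. An ordinary curve over a finite field of characteristic $2$ is a quadratic twist of $y^2+xy=x^3+b$, where $b=1/j$. Duplication is given by $x\mapsto x^2+b/x^2$. So the points of order $8$ have $x^2=b^{1/4}z$ with $z^2+z=b^{1/2}$. Thus $\Tr(b)=0$ if and only if Frobenius acts on these points by $\pm1$, that is, if and only if the unit root of Frobenius is $\pm1$ modulo $8$.

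At $\mathfrak P$, the Frobenius of a twist of $E$ with good reduction generates $\Nm_{H/K}\mathfrak P$. So the product of the unit roots in $K_\fp$ is $\pm\varpi_2$. By \eqref{eq:varpi}, we get $\sigma(s)=\big(\frac{\ell_1}2\big)^{\kappa_2}=(-1)^{\kappa_2^2}$, as required.
\end{proof}

For an integer $d$ which is not small, define $g_d\in\Lambda/2$ by
\[
g_d=\begin{cases}
x_2^{i-5}u_2^3&\text{if }d=2^i\text{ with }i\ge7,\\
x_2^{i-3}u_2^2u_p&\text{if }d=2^ip\text{ with $i\ge4$ and $p$ an odd prime},\\
\prod_pu_p^{v_p(d)}&\text{otherwise.}
\end{cases}
\]
These elements have distinct leading monomials in the $u_p$, so they are linearly independent.

\begin{proposition}\label{prop:upper}
The space $V_N$ is contained in the span of the $g_d$ with $d\mid N$.
\end{proposition}

\begin{proof}
Let $\eta^r$ represent an element of $V_N$. First fix an odd prime $p\mid N$. Let $P_r\in\F_2[x_p]$ be obtained from $\bar r$ by setting all other variables $x_\ell$ equal to $1$. By \eqref{eq:Up},
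\[
x_pP_{T_pr}=P_r+P_r(0)u_p^2.
\]
Both $P_r$ and $P_{T_pr}$ are divisible by $u_p^3$, by Proposition \ref{prop:heegner}. So $P_r(0)=0$ and $P_r=x_pP_{T_pr}$. Iterating shows that $P_r=0$.

Now expand $\bar r$ in the monomials $\prod_p u_p^{v_p(d)}$ with $d\mid N$, and write
\[
\bar r=A(x_2)+\sum_{p\text{ odd}}B_p(x_2)u_p+D,
\]
where $D$ collects the monomials of degree at least $2$ in the $u_p$ with $p$ odd. No monomial $u_p^i$ occurs in $D$, since $P_r=0$. No monomial $u_pu_{p'}$ occurs, since $\bar r\in\fm^3$. So $D$ is a combination of the $g_d$ of the third kind.

The condition $\bar r\in\fm^3$ also gives $u_2^3\mid A$ and $u_2^2\mid B_p$. If $N$ is odd, then $A=B_p=0$ and we are done. So let $2^e\,\|\,N$ with $e\ge1$. By \eqref{eq:Up}, the reduction of $T_2r$ is $u_2\cdot\bar r|_{x_2=0}$. It lies in $\fm^3$, so $A(0)=B_p(0)=0$.

Put $m_i(r)=\sum_{v_2(d)=i}r_d$, which reduces to the coefficient of $x_2^i$ in $A$. From \eqref{eq:Up} and $\sum r_d=0$ we get
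\[
\partial_2(T_2r)=2\partial_2r+m_0(r),\qquad m_0(T_2r)=3m_0(r)+2m_1(r).
\]
The first identity and Lemma \ref{lem:first} show that $4\mid m_0(r)$. The same then holds for $T_2r$, so the second identity shows that $m_1(r)$ is even.

We have shown that $x_2^2u_2^3\mid A$ and $x_2u_2^2\mid B_p$. The involution $w_N$ sends $[d]$ to $[N/d]$. Applying these divisibilities to $w_Nr$ gives first $\deg A\le e-2$, and then $\deg B_p\le e-1$. So $A$ and the $B_pu_p$ are combinations of the $g_d$ of the first two kinds with $d\mid N$.
\end{proof}

\section{Constructing the transcendental classes}\label{sec:lower}

\begin{lemma}\label{lem:construct}
Let $p$ be an odd prime dividing $N$. Let $f$ be a unit on $Y_\Q$ whose $q$-expansion is congruent to $1$ modulo $p$. If $p-1$ divides $v_Z(f)$ for every vertical prime divisor $Z$, then $f\in V_N$.
\end{lemma}

\begin{proof}
Let $\psi$ be the $\F_p^\times$-torsor of generators of $C_p$ on $\Y_\Q$. Fix an injection $\F_p^\times\to\Q/\Z$, and put $\alpha=(\psi,f)$. Twisting $(E,C)$ by a quadratic character adds that character to $\psi$. Hence $\chi_\alpha=f$.

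It remains to extend $\alpha$ across each $Z$. Suppose first that $Z$ is not the component $Z_e$ above $p$. Then $C/C_{N/p}$ is \'etale at the generic point of $Z$. Over $\Q$, multiplication by $N/p$ identifies this group with $C_p$, so $\psi$ extends across $Z$. Since $f$ is a unit at $Z$ times a $(p-1)$-th power, $\alpha$ extends too.

If $Z=Z_e$, then $f$ is a $(p-1)$-th power in the completion, by Hensel's lemma. So $\beta_\alpha$ dies there, and Fact \ref{fact:purity} and Lemma \ref{lem:extend} apply.
\end{proof}

\begin{lemma}\label{lem:AB}
Let $p$ be an odd prime, and let $p'\ne p''$ be primes, one of which may equal $p$. Then $u_pu_{p'}u_{p''}\in V_{pp'p''}$ and $x_2u_2^2u_p\in V_{16p}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:construct} to $f=\eta^r$ with $r=3(p-x_p)t$. Here $t=(1-x_{p'})(1-x_{p''})$ in the first case, and $t=x_2(1-x_2)^2$ in the second. We have $\sum r_d=0$ and $\ord_\infty f=0$, and every $\partial_\ell r$ vanishes. Moreover,
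\[
\ord_0f=\frac{p^2-1}8\sum_dt_d\frac N{pd}\in\Z.
\]
So $f\in F_N$, and $f\equiv1\pmod p$. By Lemma \ref{lem:val}, all vertical valuations of $f$ vanish in the first case. In the second case, the only nonzero one is along the component $Z_2$ above $2$. That component has multiplicity $2$, and the valuation is $-3(p-1)$.
\end{proof}

\begin{lemma}\label{lem:C}
We have $x_2^2u_2^3\in V_{128}$.
\end{lemma}

\begin{proof}
Let $f=\eta^r$ with
\[
r=2[2]+[4]-[8]+[16]-[32]-2[64].
\]
Then $\bar r=x_2^2u_2^3$ and $\ord_\infty f=-6$, and $f\in F_{64}$ by Ligozat's criterion. Let $\psi$ be the double cover of $\Y_\Q$ parametrizing generators of $C_4$, and put $\alpha=(\psi,f)$. As before, $\chi_\alpha=f$. The class $\alpha$ extends over $\Z[1/2]$, so we need only consider the components $Z_0,\dots,Z_7$ above $2$.

Along $Z_0,\dots,Z_5$ the group $C/C_{32}$ is \'etale, so $\psi$ extends. By Lemma \ref{lem:val}, the valuations of $f$ along these components are $6,6,10,14,10,2$. They are even, so $\alpha$ extends.

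The class $\alpha$ comes from level $64$, and both $Z_6$ and $Z_7$ map to the component $Z$ through $\infty$ at that level. So it suffices to extend $\alpha$ across $Z$. There $f$ is a unit and the Cartier dual of $C_4$ is \'etale. Hence $\psi$ differs from an unramified cover by the cover obtained by adjoining $\sqrt{-1}$. We are reduced to extending the quaternion class $(-1,f)$ across $Z$.

Write $r=(2-x_2)(x_2+x_2^2)(1-x_2^2)+2r'$. Then $r'\in\Z[x_2]$ and $\ord_\infty\eta^{r'}=-3$. Since $\eta(2z)\equiv\eta(z)^2\pmod2$, we get $\eta^{r'}\equiv\Delta^{-3}\equiv j^3\pmod2$. Now \eqref{eq:mod4} gives
\[
f\equiv j^6(1+2j^{-2}+2j^{-4})=(j^3+j)^2+j^2\pmod4.
\]
So $f$ is a sum of two squares times $1+4g$, where $g$ is regular at $Z$. Therefore $(-1,f)=(1+4g,-1)$. The cover obtained by adjoining $\sqrt{1+4g}$ is the \'etale cover $z^2+z=g$, and $-1$ is a unit. So this class extends across $Z$.
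\end{proof}

\begin{theorem}\label{thm:V}
The elements $g_d$, for $d$ a divisor of $N$ which is not small, form a basis of $V_N$. Consequently, Theorem \ref{main}(1) holds.
\end{theorem}

\begin{proof}
By \eqref{eq:funct}, we have $[b]\cdot V_M\subset V_N$ whenever $bM\mid N$. So Lemmas \ref{lem:C} and \ref{lem:AB} give the $g_d$ of the first two kinds.

If $d$ is of the third kind, it has a divisor $M=pp'p''$ with $p$ odd and $p'\ne p''$. Then $g_d$ is $u_pu_{p'}u_{p''}$ times a combination of monomials $[b]$ with $bM\mid d$. So $g_d\in V_N$ by Lemma \ref{lem:AB}. Now apply Propositions \ref{prop:upper} and \ref{prop:kernel}.
\end{proof}

\section{Comparison with the Tate--Shafarevich group}\label{sec:sha}

The relation between $\Sha$ and the Brauer group of a regular proper model goes back to Artin and Grothendieck \cite[\S4]{Gr}. Here we must also account for the real place, the cusps and the singular points. The cusp $\infty$ gives a decomposition $\Br(X_k)=\Br(k)\oplus H^1(k,J)$ for every field $k\supset\Q$. It identifies $\Sha=\Sha(J/\Q)$ with the group of everywhere locally trivial classes in $\Br(X_\Q)$.

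\begin{lemma}\label{lem:sha}
A class $\beta\in\Br(X_\Q)$ which dies over $\Q_p$ for every prime $p$ lies in $\Sha$. Moreover, $\Sha\subset\Br(Y^{\reg})$.
\end{lemma}

\begin{proof}
By reciprocity, $\beta$ vanishes at every rational point, and so at every real cusp. Every component of $X(\R)$ contains a cusp. Indeed, it contains a point $(\mathbb C^\times/q^\Z,C)$ with $q$ real. We can let $q$ tend to $0$ and transport $C$ along the finite \'etale cover $\Y_\R\to\M_{1,1,\R}$. So $\beta$ vanishes on $X(\R)$, and it dies over $\R$ by Witt's theorem \cite{Witt}.

A class in $\Sha$ dies in the completion of $F$ at every vertical divisor. So it lies in $\Br(Y^{\reg})$ by Fact \ref{fact:purity}.
\end{proof}

Lichtenbaum \cite{Lic} proved that evaluation on divisors embeds $\Br(X_{\Q_p})$ in $\Hom(\Pic X_{\Q_p},\Q/\Z)$. For $\beta\in\Br(X_\Q)$, let $b_p$ be the resulting character of the Weil divisor class group of $X_{\Z_p}$. It kills the vertical divisors, and it is zero exactly when $\beta$ dies over $\Q_p$.

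\begin{lemma}\label{lem:cartier}
If $\beta\in\Br(X_\Q)\cap\Br(Y^{\reg})$, then $b_p$ kills every Cartier divisor.
\end{lemma}

\begin{proof}
Since $X_{\Z_p}$ is projective, a Cartier divisor can be moved off any finite set of points. Move it off the generic points of the special fiber, and off the points of that fiber outside $Y^{\reg}$. Each of its components is then the image of a map $\Spec\cO_L\to Y^{\reg}$, with $L/\Q_p$ finite. Since $\Br(\cO_L)=0$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:finite}
The index of $\Sha$ in $\Br(Y^{\reg})$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tate}, the residue at a cusp of a class in $\Br(Y^{\reg})$ becomes unramified over $\Q(\zeta_N)$. This leaves finitely many possibilities. So $\Br(X_\Q)\cap\Br(Y^{\reg})$ has finite index in $\Br(Y^{\reg})$.

For $\beta$ in this subgroup, Lemma \ref{lem:cartier} gives $b_p=0$ when $p\nmid N$. Let $p\mid N$. The $\Z_p$-points in the residue disc of $\infty$ are Cartier divisors of degree $1$. Their differences generate an open subgroup of the compact group $J(\Q_p)$. So the Cartier divisors generate a subgroup of finite index in $\Pic X_{\Q_p}$, and there are finitely many possibilities for $b_p$. Now apply Lemma \ref{lem:sha}.
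\end{proof}

\begin{proposition}\label{prop:sqfree}
If $N$ is squarefree, then $\Br(Y^{\reg})=\Sha$.
\end{proposition}

\begin{proof}
Let $\beta\in\Br(Y^{\reg})$. We may assume that its order is a power of a prime $n$. By Lemma \ref{lem:tate}, $\beta\in\Br(X_\Q)$. We must show that every $b_p$ vanishes.

By \cite[VI.6.9]{DR}, each singular point $y$ of $X$ is a supersingular point in some characteristic $p\mid N$. Its completed strict local ring is $W[[u,v]]/(uv-p^{n_y})$, where $W=W(\overline\F_p)$ and $2n_y$ is the order of the geometric automorphism group $\Aut(y)$. This ring has class group $\Z/n_y$, generated by either component of the fiber. Let $S$ be the set of singular points with $n\mid n_y$. By Lemma \ref{lem:cartier}, it suffices to find divisors in the kernel of $b_p$ which generate the $n$-primary part of $\bigoplus\Z/n_y$, the sum being over the $y\in S$ above $p$.

We may assume that $S$ is nonempty, so that $n\in\{2,3\}$. Put $K=\Q(\zeta_{2n})$. If $y\in S$ lies above $p$, then $K$ embeds in the endomorphism algebra of a supersingular curve, so $p$ is not split in $K$. For each prime $\ell\mid N/p$, an automorphism of order $2n$ preserves $C_\ell$, so $\ell$ is not inert in $K$. Only one prime ramifies in $K$. It follows that all points of $S$ lie above a single prime $p$, and that $b_\ell=0$ for $\ell\ne p$.

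Write $N=pM$, and let $\pi\colon X\to X_0(M)$ be the forgetful map. By Deuring's lifting theorem, for each $y\in S$ the point $\pi(y)$ lies on the closure $\overline P$ of an elliptic point $P$ of $X_0(M)$ with $n_P=n$. Since $p$ is not split in $K$, the point $y$ is the only point of $\pi^{-1}(\overline P)$ above $p$. If $M\le3$, there is only one such $P$. Then $S=\{y\}$, and a vertical component is the required generator.

Suppose that $M\ge4$, so that $\kappa(P)=K$. A nonabelian group of automorphisms of a supersingular curve $E$ contains the quaternion group of order $8$ (for $p=2$), or is the dicyclic group of order $12$ (for $p=3$). Such a group spans $\End(E)[1/p]$, so it cannot preserve $C_M$. Thus $\Aut(y)$ is cyclic and $n_y=n$.

Consider the curve representing $P$. The group $\cO_K^\times/\{\pm1\}$ permutes its subgroups of order $p$ freely, except that it fixes one of them when $p=n$. Hence
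\[
\pi^*\overline P=nD+D',
\]
where $D$ and $D'$ are effective horizontal divisors, $D\neq0$, and $D'\ne0$ exactly when $p=n$. The residue fields of $D_\Q$ contain $K$, so they have no real places. Global reciprocity gives $b_p(D)=\sum_\ell b_\ell(D)=0$. Since $D$ meets $S$ only at $y$, it remains to show that $D$ is not Cartier at $y$.

We compute rational intersection numbers at a geometric point above $y$. The component $Z_1$ maps isomorphically onto the special fiber of $X_0(M)$. So $(\pi^*\overline P\cdot Z_1)$ is the local degree of $\overline P$ over $W$. If $p\ne n$, this degree is $1$, because the tame action of $\Aut(y)/\{\pm1\}$ on the deformation space of $E$ fixes exactly one section. Then $(D\cdot Z_1)=1/n$. If $p=n$, the degree is $2$ and $(D'\cdot Z_1)>0$. In both cases $0<(D\cdot Z_1)<1$, so $D$ is not Cartier.
\end{proof}

\begin{proposition}\label{prop:529}
If $N=23^2$, then $\Br(Y^{\reg})\ne\Sha$.
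\end{proposition}

\begin{proof}
Let $K=\Q(\sqrt{-23})$, and let $\rho$ be a cubic character cutting out its Hilbert class field. The function $u=\eta(Nz)/\eta(z)\in F_N$ has divisor $22(\infty)-22(0)$. Put
\[
g=\prod_{a=1}^{22}u(z+a/23)^{\left(\frac a{23}\right)}.
\]
A matrix in $\Gamma_0(N)$ permutes the functions $u(z+a/23)$, multiplying $a$ by a square. So $g$ is modular for $\Gamma_0(N)$. Its $q$-expansion is a unit of $\cO_K\lau q$, so $g$ is a unit on $Y_{\cO_K[1/23]}$.

Let $\beta\in\Br(Y_{\Z[1/23]})$ be the corestriction of $(\rho,g)$. The prime of $K$ above $23$ is principal, so $\rho$ is locally trivial there. Hence $\beta$ dies over $\Q_{23}$, and $\beta\in\Br(Y^{\reg})$ by Fact \ref{fact:purity}.

Complex conjugation inverts both $\rho$ and $g$, so $\beta_K=2(\rho,g)$. The order of $g$ at the cusp $1/23$ is $\pm22$. So the residue of $\beta$ there is the restriction of $\pm44\rho$ to $\Q(\zeta_{23})$. This is nonzero, since the Hilbert class field of $K$ is not abelian over $\Q$. Thus $\beta\notin\Br(X_\Q)$.
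\end{proof}

\section{The Brauer group over other bases}\label{sec:other}

\subsection{Subrings of $\Q$ in which $N$ is invertible}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By \eqref{eq:H1} and Lemmas \ref{lem:val} and \ref{lem:extend}, $\chi$ maps $\Br(\Y_R)$ into
\[
\cO(Y_R)^\times/2\cong R^\times/2\oplus(\Z/2)^{\tau(N)-1}.
\]
Since $N\ge3$, there is a character $(\Z/N)^\times\to\Q/\Z$ sending $-1$ to $1/2$. Applying it to the torsor of generators of $C$ gives an \'etale torsor $\psi$ on $\Y_R$. For every unit $f$ on $Y_R$ we have $\chi_{(\psi,f)}=f$. This gives the first sequence, with $B_R=\ker\chi$.

For $\alpha\in B_R$, the class $\theta_{\alpha,P}$ lies in the subgroup $H^1(\kappa(P),\Z/n_P)$. The second sequence now follows from Proposition \ref{prop:leray}, Lemma \ref{lem:extend}, and purity on the regular scheme $Y_R$.

Finally, let $R=\Q$. Fix an elliptic point $P$, and put $K=\Q(\zeta_{2n_P})$. This field is totally imaginary. So it has strict cohomological dimension $2$, and $H^2(K,J)=0$ by \cite[Corollary I.6.24]{Mil}. Since $\Pic(Y_{\overline\Q})$ is a quotient of $J(\overline\Q)$, the Hochschild--Serre spectral sequence gives $H^3(Y_K,\G_m)=0$.

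By Proposition \ref{prop:leray}, there is then a class on $\Y_K$ with trivial $\chi$, with any prescribed $\theta\in H^1(K,\Z/n_P)$ at one point above $P$, and with $\theta=0$ at all other points. Take its corestriction to $\Y_\Q$. If $\kappa(P)=K$, such classes realize all of the summand at $P$. Otherwise $N=3$ and $n_P=3$. The same conclusion holds in that case, since corestriction from $K$ to $\Q$ is surjective on $H^1(-,\Z/3)$.
\end{proof}

\subsection{Level $2$ in characteristic $2$}\label{sec:char2}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The stack $\Y_0(2)_k$ is the union of two copies of $\M=\M_{1,1,k}$, crossing transversally along the supersingular residual gerbe $\mathscr G$; see \cite[13.4.7]{KM}. This gerbe has a $k$-point. Its geometric automorphism group is $\mathrm{SL}_2(\F_3)$, which has trivial Schur multiplier. Its character group has order $3$ and is generated by the Hodge bundle. So $\Pic(\M)\to\Pic(\mathscr G)$ is onto, and the Mayer--Vietoris sequence for $\G_m$ gives
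\[
\Br(\Y_0(2)_k)=\Br(\M)\times_{\Br(\mathscr G)}\Br(\M).
\]

By Hochschild--Serre, $\Br(\mathscr G)=\Br(k)\oplus H^1(k,\Z/3)$. On $\M_{\bar k}$ the units are constant, the Picard group is $\Z/12$ and is generated by the Hodge bundle \cite{FO}, and the Brauer group is $\Z/2$ \cite{Shin}. The same spectral sequence therefore shows that $\Br(\M)/\Br(k)\to\Br(\mathscr G)/\Br(k)$ is an isomorphism on odd parts. Hence each of the two maps $\Br(\M)\to\Br(\mathscr G)$ is a split surjection with kernel isomorphic to $A_k$. The formula follows.
\end{proof}

\end{document}
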